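\documentclass{amsart}
\usepackage{amsmath,amssymb,url}
\usepackage{mathrsfs}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]

\DeclareMathOperator{\var}{var}
\newcommand{\gL}{\mathscr{L}}
\newcommand{\gR}{\mathscr{R}}
\newcommand{\gH}{\mathscr{H}}
\newcommand{\gD}{\mathscr{D}}
\newcommand{\gJ}{\mathscr{J}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}

\begin{document}

\title{Local finiteness for regular Green's classes in semigroup varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Background and overview}
\label{sec:intro}

Burnside type problems ask which identities force a finitely generated semigroup to be finite, or finite in some weaker sense. A semigroup or a variety is \emph{locally finite} if its finitely generated subsemigroups, respectively members, are finite. It is \emph{periodic} if this holds for the one-generated ones. A variety has \emph{rank at most $k$} if it is defined by identities in at most $k$ letters, and it has \emph{finite axiomatic rank} if this is so for some $k$. The central result of the area is due to Sapir \cite[Theorem~P]{Sap87}.

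\begin{Proposition}
\label{prop:sapir}
If a periodic semigroup variety has finite axiomatic rank and its groups and nilsemigroups are locally finite, then the variety is locally finite.\qed
\end{Proposition}

The condition on groups conceals the Burnside problem for groups. Following \cite{Sap87}, we call an infinite finitely generated group of finite exponent a \emph{Novikov--Adian group}.

Let $\K$ be one of Green's relations $\gJ,\gD,\gL,\gR,\gH$. Volkov, Silva and Soares \cite{VSS} classified the varieties of finite axiomatic rank whose finitely generated members have finitely many $\K$-classes. One of their motives was the prospect of an ``absolute'' theorem, that is, one in which groups play no part. However, Novikov--Adian groups entered each of their answers. Their conditions also remain close to local finiteness, since they imply that the variety is periodic and that its nilsemigroups are locally finite.

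At the end of \cite{VSS} they pose the problem of describing the varieties whose finitely generated members have finitely many \emph{regular} $\K$-classes, that is, $\K$-classes containing a regular element. We call a semigroup with finitely many such classes \emph{regularly $\K$-finite}, and we call the varieties in question \emph{locally regularly $\K$-finite}. For $\K=\gH$ the problem reads: \emph{which identities force every finitely generated semigroup to have finitely many idempotents?} Such a variety may be non-periodic, and it may contain both Novikov--Adian groups and infinite finitely generated nilsemigroups.

We solve this problem for all five relations. The solution has three parts.
\begin{itemize}
\item For an arbitrary variety, each of the five properties reduces to local finiteness of a certain subvariety. Hence the number of regular $\K$-classes, if always finite, is bounded in terms of the number of generators (Theorem~\ref{thm:reduction}).
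\item For $\gJ$ and $\gD$ the answer is absolute. A variety of rank at most $k$ is locally regularly $\gJ$-finite if and only if it omits \textbf{one explicit finite semigroup} $C_{2k+4}$ (Theorem~\ref{thm:j}). In particular, the property is decidable for finitely based varieties.
\item For $\gL$, $\gR$ and $\gH$ we give complete lists of forbidden objects in finite axiomatic rank (Theorem~\ref{thm:lrh}). Here Novikov--Adian groups do occur, and we prove that they cannot be avoided (Corollary~\ref{cor:algorithm}).
\end{itemize}
Periodicity is not assumed anywhere.

The closest earlier result known to us, apart from \cite{VSS}, is that of Sapir and Sukhanov \cite{SaSu81}. They showed that periodic varieties omitting the 5-element Brandt semigroup $B_2$ consist of semilattices of Archimedean semigroups, so that such varieties are locally regularly $\gJ$-finite. The semigroup $B_2$ is the first term of our sequence $C_1,C_2,\dotsc$. Finiteness of the set of idempotents in varieties of rings was studied by Finogenova \cite{Fin15}.

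Section~\ref{sec:prelim} gathers auxiliary facts, and Section~\ref{sec:constructions} builds the forbidden objects. The reduction to local finiteness is proved in Section~\ref{sec:reduction}. Sections~\ref{sec:dj} and~\ref{sec:lrh} treat $\K\in\{\gD,\gJ\}$ and $\K\in\{\gL,\gR,\gH\}$ respectively. Section~\ref{sec:final} discusses algorithms and the restriction on the rank.

\section{Preliminaries}
\label{sec:prelim}

We use the basic notions of semigroup theory as in \cite{ClPr61}. The $\gL$-class and the $\gR$-class of $a$ are denoted by $L_a$ and $R_a$, and $\var S$ is the variety generated by $S$.

\subsection{Elementary facts about regular classes}

Every regular $\gL$-class or $\gR$-class contains an idempotent, and no $\gH$-class contains two. This gives the first lemma.

\begin{Lemma}
\label{lm:inclusions}
A semigroup is regularly $\gH$-finite if and only if it has finitely many idempotents, and if and only if it is both regularly $\gL$-finite and regularly $\gR$-finite. Each of the last two properties implies regular $\gD$-finiteness, which implies regular $\gJ$-finiteness.\qed
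\end{Lemma}

Recall that $B_2=\langle x,y\mid xyx=x,\ yxy=y,\ x^2=y^2=0\rangle$ and that the \emph{bicyclic monoid} is $\langle p,q\mid pq=1\rangle$.

\begin{Lemma}
\label{lm:bicyclic}
A variety containing the bicyclic monoid contains $B_2^1$ and is not locally regularly $\gJ$-finite.
\end{Lemma}

\begin{proof}
In the direct square of the bicyclic monoid, take the submonoid generated by $x:=(p,q)$ and $y:=(q,p)$. (This is the familiar model of the free monogenic inverse monoid.) Read a word in $x,y$ as a walk on the integers that starts at 0 and has steps $+1$ and $-1$ respectively. The value of the word is $(q^ip^j,q^{i'}p^{j'})$, where $-i$ and $i'$ are the least and the greatest points of the walk. Thus the \emph{range} $i+i'$ depends only on the value, and it cannot decrease when the word is extended on either side.

The idempotent $x^ny^n$ has range $n$, so these idempotents lie in different $\gJ$-classes. The Rees quotient over the ideal of elements of range at least 2 is $B_2^1$.
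\end{proof}

Call a regular $\gJ$-class \emph{stable} if its principal factor is completely simple or completely 0-simple. This always holds in a finite semigroup. By \cite[Theorem~2.54]{ClPr61}, it also holds for every regular $\gJ$-class of every semigroup in a variety that omits the bicyclic monoid.

\begin{Lemma}
\label{lm:stable}
Let $J$ be a stable regular $\gJ$-class of $S$, let $a,b,c\in J$ and $s,t\in S^1$.
\begin{itemize}
\item[(i)] We have $a=ea=af$ for some idempotents $e,f\in J$.
\item[(ii)] The set $L_a\cap R_b$ is non-empty. For each of its elements $d$, we have $dsd\in J$ if and only if $asb\in J$.
\item[(iii)] If $as\in J$, then $as\mathrel{\gR}a$. If $sa\in J$, then $sa\mathrel{\gL}a$.
\item[(iv)] If $asb\in J$ and $btc\in J$, then $asbtc\in J$.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $J$ is a regular $\gD$-class, we get (i) and the first claim of (ii). The relation $\gL$ is a right congruence and $\gR$ is a left congruence. Hence the $\gJ$-class of $asb$ depends only on $L_a$, $s$ and $R_b$, which finishes (ii).

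If $as\in J$, then $as=a(fs)$ is a non-zero product in the principal factor, so it is $\gR$-related to $a$. This and its dual give (iii). In (iv) we have $asb\mathrel{\gL}b$, and so $asbtc\mathrel{\gL}btc$.
\end{proof}

\subsection{Synchronizing elements}

Let $J$ be a stable regular $\gJ$-class of $S$. For $s\in S^1$ we write $s\ge J$ if $J\subseteq S^1sS^1$. This is equivalent to $asb\in J$ for some $a,b\in J$: if $e=psq$ is an idempotent of $J$, take $a:=ep$ and $b:=qe$. Note that a multiple of an element of $J$ is $\ge J$ only if it lies in $J$.

We say that $s\in S^1$ is \emph{synchronizing} (for $J$) if, for all $a,b\in J$,
\[
as\in J\ \text{ and }\ sb\in J\ \text{ imply }\ asb\in J.
\]
The notion is borrowed from symbolic dynamics, see \cite{LiMa95}.

\begin{Lemma}
\label{lm:sync}
Let $p,q,s\in S^1$.
\begin{itemize}
\item[(i)] If $s$ is synchronizing, then so is $psq$.
\item[(ii)] If $s$ is synchronizing, $ps\ge J$ and $sq\ge J$, then $psq\ge J$.
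\item[(iii)] If $s$ is not synchronizing, there are $c,d\in J$ with $csd,dsc\in J$ and $csc\notin J$.
\end{itemize}
\end{Lemma}

\begin{proof}
If $s$ is synchronizing and $a,b,aps,sqb\in J$, then $ap,qb\in J$, and so $apsqb\in J$. Both (i) and (ii) follow from this.

For (iii), take $a,b\in J$ with $as,sb\in J$ and $asb\notin J$. Choose $a',b'\in J$ with $a'sb=sb$ and $asb'=as$. Any $c\in L_a\cap R_b$ and $d\in L_{a'}\cap R_{b'}$ will do.
\end{proof}

\subsection{Words and languages}

A \emph{substitution} sends letters to non-empty words. A word $w$ is an \emph{isoterm} for a variety if the variety satisfies no identity $w=w'$ with $w'\ne w$. The \emph{Zimin words} are defined as follows: $Z_0$ is empty and $Z_n:=Z_{n-1}x_nZ_{n-1}$.

\begin{Lemma}[\cite{BEM79,Zim84}]
\label{lm:zimin}
For each $n\ge1$ and each finite alphabet, there is $M$ such that every word of length $M$ has a factor which is the image of $Z_n$ under a substitution.\qed
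\end{Lemma}

If $V\subset A^+$ is closed under taking non-empty factors, $V^0$ denotes the Rees quotient of $A^+$ over the ideal $A^+\setminus V$. The next result is Sapir's \cite{Sap87}. For the present form see \cite[Theorems~2.5.19 and~3.3.4, Lemma~3.3.34]{Sap14} and \cite[Section~6.2]{VSS}, where the set $V_k$ is described explicitly.

\begin{Proposition}
\label{prop:nil}
For each $k$ there is an infinite set $V_k$ of square-free words over a finite alphabet, closed under taking non-empty factors, such that the following are equivalent for every variety $\V$ of rank at most $k$:
\begin{itemize}
\item[(i)] $\V$ contains a nilsemigroup which is not locally finite;
\item[(ii)] $Z_{k+1}$ is an isoterm for $\V$;
\item[(iii)] $V_k^0\in\V$.\qed
\end{itemize}
\end{Proposition}

The \emph{syntactic semigroup} of $P\subseteq A^+$ is the quotient of $A^+$ in which $f$ and $g$ are identified when $pfq\in P\Leftrightarrow pgq\in P$ for all $p,q\in A^*$. It satisfies an identity $u=v$ exactly when
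\[
p\varphi(u)q\in P\Leftrightarrow p\varphi(v)q\in P
\]
for all substitutions $\varphi$ and all $p,q\in A^*$. If $P$ is the preimage of a subset under a homomorphism $A^+\to S$, then the syntactic semigroup of $P$ lies in $\var S$.

We need two more classical facts: the defect theorem and Brown's theorem.

\begin{Lemma}[{\cite[Theorem~1.2.5]{Lot83}}]
\label{lm:defect}
Any $m$ words of $A^*$ lie in a free submonoid of $A^*$ with at most $m$ free generators.\qed
\end{Lemma}

\begin{Lemma}[\cite{Bro71}]
\label{lm:brown}
Suppose that $S$ has a homomorphism onto a finite semigroup under which the preimage of each idempotent is locally finite. Then $S$ is locally finite.\qed
\end{Lemma}

\section{Two constructions}
\label{sec:constructions}

\subsection{Semigroups of cyclic words}

For a non-empty word $w$ over a given finite alphabet, let $F(w)$ be the set of non-empty factors of the powers of $w$. Let $C(w)$ be the syntactic semigroup of $F(w)$. As $F(w)$ is a regular language, $C(w)$ is finite and can be computed from $w$. Over the alphabet $\{x_1,\dots,x_{n+1}\}$ we put
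\[
C_n:=C(Z_nx_{n+1}),\qquad n=1,2,\dotsc.
\]
For instance, $C_1=C(x_1x_2)$ is $B_2$.

The first property of these semigroups elaborates on Sapir's proof \cite{Sap87} that the Zimin words are isoterms for $B_2^1$.

\begin{Lemma}
\label{lm:cn}
Let $J$ be a stable regular $\gJ$-class of $S$, and let $n\ge1$. If $Z_{n-1}(a_1,\dots,a_{n-1})$ is not synchronizing for some $a_1,\dots,a_{n-1}\in S$, then $C_n\in\var S$.
\end{Lemma}

\begin{proof}
We first check that a non-empty word $w$ over $\{x_1,\dots,x_{n+1}\}$ lies in $F(Z_nx_{n+1})$ whenever it has none of the factors
\begin{equation}
\label{eq:forbidden}
x_jZ_{j-1}x_j,\qquad x_iZ_{j-1}x_{i'}\qquad(1\le j\le n,\quad i,i'>j).
\end{equation}
We show by induction on $j\le n$ that $w$ is a factor of some word $Z_jy_1Z_j\cdots y_rZ_j$ whose letters $y_1,\dots,y_r$ have indices greater than $j$. For $j=0$ this is trivial. Take such a word for $j-1$, shortened so that all of $y_1,\dots,y_r$ lie inside $w$. By \eqref{eq:forbidden}, the letter $x_j$ alternates with the other letters in the sequence $y_1,\dots,y_r$. We can therefore extend this sequence to an alternating one that begins and ends with $x_j$, and this yields the required word for $j$. The case $j=n$ is our claim.

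By Lemma~\ref{lm:sync}(i), none of the elements $s_j:=Z_{j-1}(a_1,\dots,a_{j-1})\in S^1$, $1\le j\le n$, is synchronizing. Choose $c_j,d_j\in J$ for $s_j$ as in Lemma~\ref{lm:sync}(iii). Define a homomorphism $\sigma_j$ into $S$ by
\[
x_i\mapsto a_i\ \ (i<j),\qquad x_j\mapsto c_j,\qquad x_i\mapsto d_j\ \ (i>j),
\]
and define $\sigma'_j$ in the same way with $c_j$ and $d_j$ interchanged.

Both maps send $x_{n+1}(Z_nx_{n+1})^m$ to a product in which $c_j$ and $d_j$ alternate and are separated by $s_j$. This product lies in $J$ by Lemma~\ref{lm:stable}(iv). On the other hand, each word in \eqref{eq:forbidden} is sent to $c_js_jc_j\not\ge J$ by $\sigma_j$ or by $\sigma'_j$. Hence a word belongs to $F(Z_nx_{n+1})$ if and only if all its $2n$ images are $\ge J$. Thus this language is the preimage of a subset of $S^{2n}$.
\end{proof}

The identity element of $B_2^1$ is a value of every Zimin word, and it is not synchronizing for the $\gJ$-class of $x$. Together with Lemma~\ref{lm:bicyclic} this gives

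\begin{Corollary}
\label{cor:b21}
A variety containing $B_2^1$ or the bicyclic monoid contains every $C_n$.\qed
\end{Corollary}

The number of generators of $C_n$ grows with $n$. The second property lets us replace one of these semigroups by arbitrarily long cyclic words over a fixed alphabet.

\begin{Proposition}
\label{prop:transfer}
Let $A$ be the alphabet of $V_{2k+3}$ and let $c\notin A$ be a letter. Suppose that $w,d\in A^+$ and $wdw\in V_{2k+3}$. Then the semigroup $C(cw)$, taken over $A\cup\{c\}$, satisfies every identity in at most $k$ letters that holds in $C_{2k+4}$.
\end{Proposition}

\begin{proof}
Put $N:=2k+4$ and let $u=v$ be such an identity. The words $u$ and $v$ involve the same letters. Indeed, if a letter occurred on one side only, we could violate the identity in $C_N$ by sending that letter to $x_1^2$ and all others to $Z_Nx_{N+1}$.

By symmetry, it suffices to deduce $p\varphi(v)q\in F(cw)$ from $p\varphi(u)q\in F(cw)$. After prolonging $p$ and $q$, we may assume that $p$ begins with $c$ and $q$ ends with $c$. Then
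\begin{equation}
\label{eq:cycle}
p\varphi(u)q=c(wc)^m,\qquad m\ge1.
\end{equation}

\emph{Step 1: reducing the alphabet}. Make a list consisting of the longest $c$-free suffix of $p$, the longest $c$-free prefix of $q$, and the longest $c$-free prefix and suffix of $\varphi(x)$ for each letter $x$ of $u$. The list has at most $2k+2$ words. The occurrence of $w$ in \eqref{eq:cycle} that follows the last $c$ of $p$ is a product of listed words.

By Lemma~\ref{lm:defect}, there are an alphabet $B$ with $|B|\le2k+2$ and an injective homomorphism $h\colon B^*\to A^*$ whose image contains the list, and hence $w$. Extend $h$ to $(B\cup\{c\})^*$ by $h(c):=c$; it remains injective. Any two consecutive occurrences of $c$ in $p$, $q$ or $\varphi(x)$ enclose $w$, so all these words lie in the image of $h$. Denote the preimages of $w,p,q,\varphi(x)$ by $w_0,p_0,q_0,\varphi_0(x)$. Then
\[
p_0\varphi_0(u)q_0=c(w_0c)^m\quad\text{and}\quad p_0\varphi_0(v)q_0=cg_1cg_2\cdots g_\ell c
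\]
for some $g_1,\dots,g_\ell\in B^*$. As $u$ and $v$ have the same letters, every letter of $g_i$ occurs in $w_0$. It remains to prove that $h(g_i)=w$ for each $i$.

\emph{Step 2: using the identity}. Let $\theta$ be any substitution on the letters of $w_0$ such that $\theta(w_0)$ is a factor of $Z_N$, say $Z_N=s\theta(w_0)t$. Put $\theta(c):=tx_{N+1}s$. Then
\[
\theta(p_0\varphi_0(u)q_0)=tx_{N+1}(Z_Nx_{N+1})^ms\in F(Z_Nx_{N+1}).
\]
Since $u=v$ holds in $C_N$, the word $\theta(p_0\varphi_0(v)q_0)$ lies in the same language. So does its factor $x_{N+1}s\theta(g_i)tx_{N+1}$. The word $s\theta(g_i)t$ does not involve $x_{N+1}$, and therefore it equals $Z_N$. We have proved that
\begin{equation}
\label{eq:rigid}
\theta(g_i)=\theta(w_0)\ \text{ whenever $\theta(w_0)$ is a factor of $Z_N$.}
\end{equation}

\emph{Step 3: returning to $w$}. Take a new letter $z$ and consider the identity
\[
w_0zw_0=w_0zg_i
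\]
in at most $2k+3$ letters. If a substitution maps either side onto a factor of $Z_N$, then by \eqref{eq:rigid} it maps both sides onto the same word. Hence $Z_N=Z_{(2k+3)+1}$ is an isoterm for the variety defined by this identity. By Proposition~\ref{prop:nil}, the identity holds in $V_{2k+3}^0$.

Evaluate the letters of $B$ by $h$, and $z$ by $d$. The left side becomes the non-zero element $wdw$. Hence the words $wdw$ and $wd\,h(g_i)$ coincide, and $h(g_i)=w$.
\end{proof}

\subsection{Adjoining constant maps}

Transformations act on the right. For a semigroup $T$, let $R(T)$ be the semigroup of transformations of $T^1$ formed by the right translations by elements of $T$ and by all constant maps. It contains a copy of $T$. The dual construction is denoted by $L(T)$. Adjoining constants is a standard device of finite semigroup theory, see \cite{RhSt09}. For a non-trivial group $G$ it produces the semigroups $R(G)$ and $L(G)$ of \cite{VSS}.

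For a variety $\V$ we put
\[
\V^r:=\{T\mid R(T)\in\V\},\qquad \V^\ell:=\{T\mid L(T)\in\V\}.
\]

\begin{Lemma}
\label{lm:derived}
The class $\V^r$ is a variety. If a semigroup of transformations of a set belongs to $\V$ and contains all constant maps, then it belongs to $\V^r$. If $\V$ has rank at most $k$, then $\V^r$ has rank at most $k+1$. From a finite basis of $\V$ one can compute a finite basis of $\V^r$.
\end{Lemma}

\begin{proof}
Let $u=v$ be an identity, let $D$ be a set of its letters, and let $z$ be a new letter. Let $xu_D$ and $yv_D$ be the shortest suffixes of $zu$ and $zv$ whose first letters $x$ and $y$ lie in $D\cup\{z\}$. The words $u_D$ and $v_D$ may be empty, and $x$ and $y$ may be the same letter.

Suppose that a semigroup $U$ of transformations of a set $Q$ is the union of a subsemigroup $T$ and the set of all constant maps. Evaluate the letters of $D$ as constants and the other letters in $T$, and apply both sides of $u=v$ to a point $z$. Only the last constant and the letters after it affect the result. Thus $U$ satisfies $u=v$ if and only if, for every $D$, the equality
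\begin{equation}
\label{eq:derived}
xu_D=yv_D
\end{equation}
holds whenever $x,y$ are evaluated in $Q$ and the other letters in $T$.

For $U=R(T)$ we have $Q=T^1$. Hence $T\in\V^r$ if and only if all equalities \eqref{eq:derived} arising from a basis of $\V$ hold for $x,y\in T^1$. Each of these conditions amounts to finitely many semigroup identities. We set none, one or both of $x,y$ equal to 1. If an equality $f=1$ with $f$ non-empty appears, we replace it by $tf=ft=t$, where $t$ is a letter just set to 1. This proves all claims but the second.

For the second claim take $T=U\in\V$. Here $U^1$ is $U$ together with the identity map. Given $x,y\in U^1$ and $q\in Q$, we apply \eqref{eq:derived} to the points $qx$ and $qy$. This shows that \eqref{eq:derived} holds in $U^1$, so $U\in\V^r$.
\end{proof}

\section{Reduction to local finiteness}
\label{sec:reduction}

Let $J$ be a stable regular $\gJ$-class of $S$. We use the following relations on $S$, which come from the semilocal theory of Krohn, Rhodes and Tilson, see \cite[Section~4.6]{RhSt09}:
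\begin{itemize}
\item[] $s\sim_{\gJ}t$ if $asb\in J\Leftrightarrow atb\in J$ for all $a,b\in J$;
\item[] $s\sim_{\gL}t$ if, for each $a\in J$, either $as,at\notin J$ or $as\mathrel{\gL}at$.
\end{itemize}
The relation $\sim_{\gR}$ is dual to $\sim_{\gL}$. The relation $\sim_{\gH}$ is the intersection of these two, and $\sim_{\gD}$ is another name for $\sim_{\gJ}$.

A multiple of an element of $J$ either lies in $J$ or has no multiple in $J$. It follows that all these relations are congruences. Each of them is contained in $\sim_{\gJ}$. The ideal $I_J:=\{s\in S\mid s\not\ge J\}$, if non-empty, is a class of each of them.

\begin{Lemma}
\label{lm:square}
Let $c\in J$ and $s\in S$. If $csc\notin J$, then $(cs)^2\in I_J$. If $csc\in J$, then $(cs)^2\sim_{\gH}cs\in J$. In both cases the image of $(cs)^2$ in $S/{\sim_{\K}}$ is an idempotent.
\end{Lemma}

\begin{proof}
The first case is clear. In the second, Lemma~\ref{lm:stable}(iii) gives $csc\mathrel{\gL}c$, so $(cs)^2\mathrel{\gL}cs\in J$. Applying the same lemma again, we get $(cs)^2\mathrel{\gH}cs$.

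Now let $b,b'\in J$ be any $\gH$-related elements, and let $a\in J$. Then $ab\mathrel{\gR}ab'$. If these products lie in $J$, then $ab\mathrel{\gL}b\mathrel{\gL}b'\mathrel{\gL}ab'$. Thus $b\sim_{\gL}b'$, and dually $b\sim_{\gR}b'$.
\end{proof}

Let $\V$ omit the bicyclic monoid. We denote by $\V_{\K}$ the subvariety generated by all quotients $S/{\sim_{\K}}$, where $S\in\V$ and $J$ runs over the regular $\gJ$-classes of $S$. Its free semigroup over an alphabet $X$ is $X^+/{\approx_{\K}}$, where $u\approx_{\K}v$ means that $\varphi(u)\sim_{\K}\varphi(v)$ for all such $S$ and $J$ and all homomorphisms $\varphi\colon X^+\to S$.

\begin{Theorem}
\label{thm:reduction}
For every semigroup variety $\V$ and every $\K\in\{\gJ,\gD,\gL,\gR,\gH\}$, the following are equivalent:
\begin{itemize}
\item[(i)] $\V$ is locally regularly $\K$-finite;
\item[(ii)] for each $n$, the number of regular $\K$-classes in the $n$-generated members of $\V$ has a finite maximum $r(n)$;
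\item[(iii)] $\V$ omits the bicyclic monoid and $\V_{\K}$ is locally finite.
\end{itemize}
In this case the order $f(n)$ of the $n$-generated free semigroup of $\V_{\K}$ satisfies
\[
r(n)\le f(n)\le r(n+1).
\]
\end{Theorem}

\begin{proof}
Clearly, (ii) implies (i). Fix an alphabet $X$ with $n$ letters.

(iii)$\Rightarrow$(ii). Let $\varphi$ map $X^+$ onto $S\in\V$. Suppose that $u\approx_{\K}v$ and that $s:=\varphi(u)$ and $t:=\varphi(v)$ are regular. We claim that $s\mathrel{\K}t$.

Let $J$ be the $\gJ$-class of $s$, and write $s=es=se'$ with $e,e'\in J$. From $s\sim_{\gJ}t$ we get $ete'\in J$, so $s\in S^1tS^1$. From $s\sim_{\gL}t$ we get $et\mathrel{\gL}s$, so $s\in S^1t$. Interchanging $s$ and $t$ proves the claim for $\gJ$ and $\gL$. The case of $\gR$ is dual, the case of $\gH$ follows, and $\gD=\gJ$ on stable classes. Thus $S$ has at most $f(n)$ regular $\K$-classes.

(i)$\Rightarrow$(iii). The bicyclic monoid is excluded by Lemmas~\ref{lm:inclusions} and~\ref{lm:bicyclic}. For each pair of words $u\not\approx_{\K}v$, choose $S$, $J$ and $\varphi$ such that $s:=\varphi(u)$ and $t:=\varphi(v)$ satisfy $s\not\sim_{\K}t$. We claim that, for some $c\in J$, the images of $(cs)^2$ and $(ct)^2$ in $S/{\sim_{\K}}$ are not $\K$-related.

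First let $s\not\sim_{\gJ}t$, say $asb\in J$ and $atb\notin J$ with $a,b\in J$. Take $c\in L_a\cap R_b$. By Lemmas~\ref{lm:stable}(ii) and~\ref{lm:square}, the image of $(ct)^2$ is the zero of the quotient and the image of $(cs)^2$ is not. These images are not even $\gJ$-related.

Now let $s\sim_{\gJ}t$. By duality we may assume that $\K\in\{\gL,\gH\}$ and $s\not\sim_{\gL}t$. Interchanging $s$ and $t$ if necessary, we find $a\in J$ such that $as\in J$ and $at\notin L_{as}$. Choose $b\in J$ with $asb\in J$. Then $atb\in J$ as well. Take $c\in L_a\cap R_b$. The elements $cs\in L_{as}$ and $ct\in L_{at}$ lie in $J$ and are not $\gL$-related. By Lemma~\ref{lm:square}, they have the same images as their squares. If these images were $\gL$-related, we would have $cs\sim_{\gL}pct$ for some $p\in S^1$. Taking $e\in J$ with $ec=c$ and using Lemma~\ref{lm:stable}(iii), we would get
\[
cs=e(cs)\mathrel{\gL}e(pct)\mathrel{\gL}ct,
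\]
a contradiction. The claim is proved.

Add a letter $y$ to $X$, and extend each chosen $\varphi$ by $\varphi(y):=c$. Together these maps give a homomorphism from $(X\cup\{y\})^+$ into the direct product of all chosen quotients. Its image $T$ is an $(n+1)$-generated member of $\V$. By Lemma~\ref{lm:square}, the image $e_u$ of $(yu)^2$ is an idempotent for every $u\in X^+$. If $u\not\approx_{\K}v$, then $e_u$ and $e_v$ are not $\K$-related in $T$, because they are not $\K$-related in the coordinate chosen for this pair. Hence the index of $\approx_{\K}$ is at most the number of regular $\K$-classes of $T$. This proves (iii) and the inequality $f(n)\le r(n+1)$.
\end{proof}

\section{Locally regularly $\K$-finite varieties for $\K\in\{\gD,\gJ\}$}
\label{sec:dj}

\subsection{Varieties omitting some $C_n$}

For a finite alphabet $X$ and $M\ge1$, let $\tau_M$ be the following congruence of finite index on $X^+$. Words shorter than $M$ form singleton classes. Two words of length at least $M$ are related if they have the same prefix of length $M$, the same suffix of length $M$, and the same set of factors of length $M+1$.

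The next argument parallels the description of shifts of finite type in \cite[Theorem~2.1.8]{LiMa95}. It needs no assumption on the rank.

\begin{Proposition}
\label{prop:testable}
Suppose that $C_n\notin\V$ for some $n$. Then $\V$ omits the bicyclic monoid, and for each finite alphabet $X$ there is $M$ such that:
\begin{itemize}
\item[(i)] every value in $S\in\V$ of a word of length $M$ over $X$ is synchronizing for every regular $\gJ$-class of $S$;
\item[(ii)] $\tau_M\subseteq{\approx_{\gJ}}$.
\end{itemize}
Consequently, $\V$ is locally regularly $\gD$-finite.
\end{Proposition}

\begin{proof}
The first claim follows from Corollary~\ref{cor:b21}. Take $M$ from Lemma~\ref{lm:zimin}. By Lemma~\ref{lm:cn}, all values of $Z_{n-1}$ are synchronizing, and Lemma~\ref{lm:sync}(i) yields (i).

Let $\varphi\colon X^+\to S\in\V$, let $J$ be a regular $\gJ$-class of $S$, and let $a,b\in J$. Consider a word $u$ with prefix $p$ and suffix $q$ of length $M$. We claim that $a\varphi(u)b\in J$ if and only if
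\[
a\varphi(p)\ge J,\qquad \varphi(q)b\ge J,\qquad \varphi(f)\ge J\ \text{ for all factors $f$ of $u$ of length $M+1$}.
\]
These conditions are clearly necessary. If they hold, start with $a\varphi(p)$, append the images of the remaining letters of $u$ one at a time, and then append $b$. At each step the image of the last $M$ letters is synchronizing. By Lemma~\ref{lm:sync}(ii) the product remains $\ge J$, so at the end it lies in $J$.

The displayed conditions depend only on the $\tau_M$-class of $u$, which proves (ii). Hence $\V_{\gD}=\V_{\gJ}$ is locally finite, and Theorem~\ref{thm:reduction} applies.
\end{proof}

\subsection{Characterization}

\begin{Theorem}
\label{thm:j}
For a semigroup variety $\V$ of rank at most $k$, the following are equivalent:
\begin{itemize}
\item[(i)] $\V$ is locally regularly $\gD$-finite;
\item[(ii)] $\V$ is locally regularly $\gJ$-finite;
\item[(iii)] every finitely generated member of $\V$ satisfying $x^2=x^3$ is regularly $\gJ$-finite;
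\item[(iv)] $\V$ omits the finite semigroup $C_{2k+4}$.
\end{itemize}
\end{Theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear, and Proposition~\ref{prop:testable} gives (iv)$\Rightarrow$(i). We suppose that $C_{2k+4}\in\V$ and show that (iii) fails.

Let $A$ be the alphabet of $V_{2k+3}$, and let $W$ be the set of all $w\in A^+$ such that $wdw\in V_{2k+3}$ for some $d\in A^+$. For each $m$, every sufficiently long word over $A$ contains two occurrences of some word of length $m$ with a non-empty gap between them. Hence $W$ is infinite. By Proposition~\ref{prop:transfer}, $C(cw)\in\V$ for all $w\in W$.

Each of these semigroups satisfies $x^2=x^3$. Indeed, let $f$ be a non-empty word. If $f^2\notin F(cw)$, then $f^2$ and $f^3$ both represent zero. Otherwise $f$ involves $c$, because $w$ is square-free. Then $|f|$ is a multiple of $|cw|$, and replacing $f^2$ by $f^3$ or conversely preserves membership in $F(cw)$.

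Let $S$ be the image of $(A\cup\{c\})^+$ in $\prod_{w\in W}C(cw)$. It is a finitely generated member of $\V$ and satisfies $x^2=x^3$. For $w\in W$, the image of $(cw)^2$ in $S$ is an idempotent whose coordinate $w$ is non-zero. Its other coordinates are zero, since $cwc\notin F(cw')$ for $w'\ne w$. These idempotents lie in pairwise different $\gJ$-classes of $S$.
\end{proof}

\section{Locally regularly $\K$-finite varieties for $\K\in\{\gL,\gR,\gH\}$}
\label{sec:lrh}

\subsection{Reduction to the variety $\V^r$}

\begin{Proposition}
\label{prop:total}
If a variety $\V$ is locally regularly $\gL$-finite, then $\V^r$ is locally finite. The converse holds if $\V$ omits some $C_n$.
\end{Proposition}

\begin{proof}
\emph{Necessity}. Let $T\in\V^r$. The constant maps form a regular $\gJ$-class of $R(T)$ whose $\gL$-classes are singletons. The corresponding congruence $\sim_{\gL}$ is the equality relation. Hence $R(T)$, and with it $T$, lies in $\V_{\gL}$. This variety is locally finite by Theorem~\ref{thm:reduction}.

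\smallskip

\emph{Sufficiency}. Fix a finite alphabet $X$, and take $M$ from Proposition~\ref{prop:testable}. By Theorem~\ref{thm:reduction}, it suffices to show that $X^+/({\approx_{\gL}}\cap\tau_M)$ is finite. We apply Lemma~\ref{lm:brown} to its natural map onto $X^+/\tau_M$. So let $E$ be a $\tau_M$-class which is a subsemigroup, and let $u_1,\dots,u_m\in E$. We must show that the products of these words fall into finitely many $\approx_{\gL}$-classes. Since $\V^r$ is locally finite, it is enough to prove that
\begin{equation}
\label{eq:loop}
u_if(u_1,\dots,u_m)\approx_{\gL}u_ig(u_1,\dots,u_m)
\end{equation}
for each $i$ and each identity $f=g$ of $\V^r$ in $m$ letters.

Let $\varphi\colon X^+\to S\in\V$, and let $J$ be a regular $\gJ$-class of $S$. By Proposition~\ref{prop:testable}(ii), the set $\varphi(E)$ either lies in $I_J$ or is disjoint from it. In the first case all its elements are $\sim_{\gL}$-related, so assume the second.

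The words of $E$ share a suffix of length $M$, and the image $s$ of this suffix is synchronizing. Let $Q$ be the set of $\gL$-classes that meet $Js\cap J$. It is non-empty because $s\ge J$. Let $U$ be the set of all $t\in S$ such that $L_{at}\in Q$ whenever $L_a\in Q$. This set is closed under multiplication and acts on $Q$ by $L_a\mapsto L_{at}$.

We have $\varphi(E)\subseteq U$. Indeed, let $u\in E$ and $a,as\in J$. The element $s\varphi(u)$ divides $\varphi(u^2)$, and $\varphi(u^2)\ge J$. Lemma~\ref{lm:sync}(ii) gives $as\varphi(u)\in J$. As $\varphi(u)\in S^1s$, this product also lies in $Js$.

Every constant map of $Q$ is induced by an element of $U$. To see this, fix $b\in J$ with $sb\in J$, and for $\lambda\in Q$ take $c\in\lambda\cap R_b$. Then $sc\in J$. If $a,as\in J$, then $asc\in J$ because $s$ is synchronizing, and $asc\in L_c=\lambda$ by Lemma~\ref{lm:stable}(iii).

By Lemma~\ref{lm:derived}, the semigroup of transformations of $Q$ induced by $U$ belongs to $\V^r$. Hence it satisfies $f=g$. Finally, for $a\in J$, the element $a\varphi(u_i)$ either lies outside $J$ or has its $\gL$-class in $Q$. Therefore the images of the two sides of \eqref{eq:loop} are $\sim_{\gL}$-related.
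\end{proof}

\subsection{Characterizations}

Let $\mathbb{N}$ denote the additive semigroup of positive integers.

\begin{Theorem}
\label{thm:lrh}
Let $\V$ be a semigroup variety of rank at most $k$.
\begin{itemize}
\item[($\ell$)] $\V$ is locally regularly $\gL$-finite if and only if it omits $C_{2k+4}$, $R(\mathbb{N})$, $R(V_{k+1}^0)$ and all $R(G)$ with $G$ a Novikov--Adian group.
\item[(r)] $\V$ is locally regularly $\gR$-finite if and only if it omits $C_{2k+4}$, $L(\mathbb{N})$, $L(V_{k+1}^0)$ and all $L(G)$ with $G$ a Novikov--Adian group.
\item[(h)] Every finitely generated member of $\V$ has finitely many idempotents if and only if $\V$ omits all semigroups listed in \textup{($\ell$)} and \textup{(r)}.
\end{itemize}
\end{Theorem}

\begin{proof}
By Lemma~\ref{lm:inclusions}, Theorem~\ref{thm:j} and Proposition~\ref{prop:total}, $\V$ is locally regularly $\gL$-finite if and only if $C_{2k+4}\notin\V$ and $\V^r$ is locally finite. By Lemma~\ref{lm:derived}, $\V^r$ has rank at most $k+1$. A variety is periodic exactly when it omits $\mathbb{N}$. Thus Propositions~\ref{prop:sapir} and~\ref{prop:nil} show that $\V^r$ is locally finite if and only if it omits $\mathbb{N}$, $V_{k+1}^0$ and all Novikov--Adian groups. This proves ($\ell$).

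The language $F(Z_nx_{n+1})$ is closed under reversal, so $C_n$ is isomorphic to its dual. Hence the dual argument proves (r). Claim (h) follows by Lemma~\ref{lm:inclusions}.
\end{proof}

\begin{Example}
Let $\V$ be defined by $x^ny=yx^n$, where $n\ge2$. It contains $\mathbb{N}$, all groups of exponent $n$, and all semigroups $V_k^0$. It omits $C_1=B_2$. For $D=\{x,y\}$, condition \eqref{eq:derived} reads $y=x$, so $\V^r$ is trivial. Dually, $\V^\ell$ is trivial. By Proposition~\ref{prop:total} and its dual, finitely generated members of $\V$ have finitely many idempotents.
\end{Example}

\begin{Example}
Let $\V$ be defined by $t^2x_1x_2x_1x_3x_1=t^2x_1x_3x_1x_2x_1$. The substitution $t\mapsto Z_2x_3$ shows that $C_2\notin\V$. For $D=\{x_2,x_3\}$, condition \eqref{eq:derived} shows that $\V^r$ consists of right zero semigroups. Hence $\V$ is locally regularly $\gL$-finite.

In each dual condition, either the two sides coincide or both begin with $t^2$, where $t$ is evaluated in $T$. So $\V^\ell$ contains every $V_k^0$, and $\V$ is not locally regularly $\gR$-finite.
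\end{Example}

\section{Concluding remarks}
\label{sec:final}

\subsection{Algorithms and the role of groups}

Table~\ref{tab:fo} summarizes Theorems~\ref{thm:j} and~\ref{thm:lrh}. In it, $T$ runs over $\mathbb{N}$, $V_{k+1}^0$ and the Novikov--Adian groups.

\begin{table}[ht]
\caption{Forbidden objects for varieties of rank at most $k$}\label{tab:fo}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
\textbf{Finitely many} & \textbf{Forbidden objects}\\
\hline
regular $\gJ$-classes, or regular $\gD$-classes & $C_{2k+4}$\\
regular $\gL$-classes & $C_{2k+4}$, $R(T)$\\
regular $\gR$-classes & $C_{2k+4}$, $L(T)$\\
regular $\gH$-classes, or idempotents & $C_{2k+4}$, $R(T)$, $L(T)$\\
\hline
\end{tabular}
\end{table}

\begin{Corollary}
\label{cor:algorithm}
Consider the problem of deciding whether a given finite set of identities defines a locally regularly $\K$-finite variety. For $\K\in\{\gD,\gJ\}$ it is decidable. For $\K\in\{\gL,\gR,\gH\}$ it is Turing equivalent to deciding local finiteness of finitely based varieties of periodic groups.
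\end{Corollary}

\begin{proof}
For $\gD$ and $\gJ$ one checks the identities in $C_{2k+4}$. For $\gL$ one also computes a basis of $\V^r$. It is decidable whether this basis holds in $\mathbb{N}$, and whether an application of one of its identities changes $Z_{k+2}$. What remains is to decide whether the groups in the periodic variety $\V^r$ are locally finite. The case of $\gR$ is dual, and that of $\gH$ combines the two.

Conversely, let a group variety $\mathbf{G}$ be given by $x^n=1$ and by finitely many semigroup identities $u_i=v_i$ in $x_1,\dots,x_m$. Define $\V$ by
\[
x^{n+1}=x,\qquad u_ix_1\cdots x_m=v_ix_1\cdots x_m.
\]
The groups in $\V$ are those of $\mathbf{G}$. For each $G\in\mathbf{G}$ we have $R(G)\in\V$, because $x_1\cdots x_m$ is a constant map as soon as one of its factors is. The first identity fails in every object of Table~\ref{tab:fo} that is not built from a group. Hence, for $\K\in\{\gL,\gH\}$, the variety $\V$ is locally regularly $\K$-finite if and only if $\mathbf{G}$ is locally finite. The case of $\gR$ is dual.
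\end{proof}

\subsection{The role of finiteness of axiomatic rank}

Theorem~\ref{thm:reduction} and Propositions~\ref{prop:testable} and~\ref{prop:total} hold for all varieties. In Theorems~\ref{thm:j} and~\ref{thm:lrh} the restriction on the rank is essential, since $\var B_2^1$ is locally finite and contains every $C_n$. This contrast yields a test for the absence of a finite basis, which applies even when the nilsemigroups of a variety are not locally finite.

\begin{Corollary}
Every locally regularly $\gJ$-finite variety containing $B_2^1$ has infinite axiomatic rank. In particular, this holds for the join of $\var B_2^1$ with any periodic locally regularly $\gH$-finite variety $\W$.
\end{Corollary}

\begin{proof}
The first claim follows from Corollary~\ref{cor:b21} and Theorem~\ref{thm:j}. A finitely generated free semigroup of the join embeds in the product of a finite semigroup and a finitely generated member of $\W$. It is therefore periodic and has finitely many idempotents. The same is true of its homomorphic images, because idempotents lift in periodic semigroups.
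\end{proof}

\subsection{Open questions}

We have not tried to minimize the index $2k+4$ in Theorem~\ref{thm:j}, and we do not know its least admissible value. The exact complexity of the decision problem for $\gJ$ is also open. Finally, the proof of Theorem~\ref{thm:reduction} passes to subsemigroups that need not be regular, so it does not settle the question about e-varieties raised in \cite{VSS}.

\end{document}
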